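\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\begin{document}

\title[Integral representations and finite-gap potentials]{Integral representations of solutions and finite-gap potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the Schr\"odinger equation with a periodic potential is solvable by definite integrals of Euler--Laplace type. Any number of integration variables and any dependence on the eigenvalue are allowed. We prove that a real analytic potential has this property if and only if it is finite-gap. In particular, Mathieu's equation has no such integral representation for a generic eigenvalue. For complex elliptic potentials with at most double poles we obtain the complete list. It consists of the finite-gap potentials and one class with half-integer coupling constants.
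\end{abstract}

\maketitle

\section{Introduction}

The solutions of Gauss's hypergeometric equation are given by Euler's integral, and Katz \cite{Kat2} showed that every irreducible rigid Fuchsian equation has an integral representation of this kind. A second supply of explicit solutions comes from the Schr\"odinger equation
\begin{equation}
-\frac{d^2y}{dx^2}+v(x)y=Ey. \label{eq:S}
\end{equation}
If $v$ is a finite-gap potential, there is a solution
\begin{equation}
y=\sqrt{\Xi(x,E)}\,\exp\int\frac{\sqrt{-Q(E)}\,dx}{\Xi(x,E)}, \label{eq:Xi}
\end{equation}
where $\Xi$ and $Q$ are polynomials in $E$ and the coefficients of $\Xi$ are differential polynomials in $v$ (see \cite{DMN}).

Takemura \cite{Tak1} extended this formula and the Hermite--Krichever Ansatz to equations with elliptic coefficients and apparent singularities. He asked what can be done when the coupling constants are half-integers. For Heun's equation and for the linear equation attached to Painlev\'e VI he answered this in \cite{Tak2} (see also \cite{LL}): under a parity condition, the solutions are definite integrals. Thus definite integrals solve some equations which are neither rigid nor finite-gap.

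It remains to decide which equations (\ref{eq:S}) have an integral representation at all. For \emph{indefinite} integrals the answer goes back to Drach \cite{Dra}, who was led by this question to the finite-gap potentials (see \cite{Bre}). Combot \cite{Com} classified the rational potentials solvable by quadratures and solutions of rigid equations. For general \emph{definite} integrals we know of no earlier obstruction, even for Mathieu's equation. The differential Galois group gives none, since it is $SL_2$ for a general Bessel equation as well as for a general Mathieu equation. The lack of such formulae in the Heun class is recorded in \cite{Ron}, and infinite series of integrals are used in their place in \cite{GT}.

In this paper we answer the question for real analytic periodic potentials and for Fuchsian elliptic potentials. The integrals we admit have the form
\[
y(x)=e^{\int a\,dx}\int_{\sigma(x)}e^{g}f_1^{c_1}\cdots f_n^{c_n}\,\omega .
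\]
The functions $g,f_i$ and the form $\omega$ are algebraic in the integration variables. They and $a$ may involve countably many prescribed periodic functions of $x$. Exponentials of abelian integrals of the first and third kind are also admitted in the integrand. All constants, and even the shape of the formula, may depend on $E$ in an arbitrary way.

Our first result (Theorem \ref{thm:real}) is that \emph{a real analytic periodic potential is solvable by such integrals for uncountably many $E$ if and only if it is finite-gap.} For a complex potential, solvability still forces the Floquet exponent to be a hyperelliptic integral (Theorem \ref{thm:band}).

Our second result (Theorem \ref{thm:ell}) concerns an arbitrary complex elliptic potential with at most double poles. No assumption is made on the number, position or symmetry of the poles. Such a potential is solvable if and only if it is finite-gap or, after a translation of $x$, equals
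\begin{equation}
c+\sum_{i=0}^3l_i(l_i+1)\wp(x+\omega_i)+\sum_{j=1}^M m_j(m_j+1)\bigl(\wp(x-\delta_j)+\wp(x+\delta_j)\bigr), \label{eq:half}
\end{equation}
where $l_i\in\Z+\frac12$, the sum $l_0+l_1+l_2+l_3$ is odd, and the poles $\pm\delta_j$ are apparent for all $E$. So the integer and half-integer cases considered in \cite{Tak1,Tak2} exhaust the possibilities. The result extends the Picard-type theorem of Gesztesy and Weikard \cite{GW} to non-abelian monodromy. It resembles the division of bispectral potentials into a KdV family and an even family by Duistermaat and Gr\"unbaum \cite{DG}.

The method is as follows. An integral representation makes every trace of the monodromy algebraic over exponentials of functions which are meromorphic at $E=\infty$. The WKB series of such a trace must then converge and must be free of logarithms. Convergence leaves only finitely many gaps. The absence of logarithms makes an elliptic potential symmetric about each non-apparent pole. The idea of playing the monodromy of rank one connections against their behaviour under field automorphisms is taken from Simpson \cite{Sim}.

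The paper is arranged as follows. In section \ref{sec:def} we define the class of integrals. In section \ref{sec:mon} we study the monodromy of a solvable equation. Section \ref{sec:FG} contains the relationship with finite-gap potentials, and section \ref{sec:ell} the classification of elliptic potentials. In section \ref{sec:rmk} we describe the limits of the results and two open problems. The appendix collects the facts on WKB series that we use.

\section{Euler integrals} \label{sec:def}

Let $X$ be a cylinder $\{|\im x|<h\}/\ell\Z$ or a torus $\C/\Lambda$, and let $v$ be meromorphic on $X$. We fix a field $K$ of meromorphic functions on $X$ which contains $\C$ and $v$, is closed under $d/dx$, and is countably generated over $\C$. The smallest choice is $\C(v,v',v'',\dots)$. We also fix a countable differential subfield $K_0\ni v$ such that $K=\C K_0$ and the field of constants $C_0=K_0\cap\C$ is algebraically closed.

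An integral is specified by the following data.
\begin{itemize}
\item[(i)] Elements $a,s_1,\dots,s_m$ of $K$. We write $S\subset\C^m$ for the Zariski closure of the image of $s=(s_1,\dots,s_m)$, so that $\C(S)\subset K$.
\item[(ii)] A smooth affine variety $U$, a morphism $\pi:U\to S$, a regular function $g$ on $U$, and a closed regular $1$-form $\phi$ on $U$ with at most logarithmic poles at infinity.
\item[(iii)] An integer $j\geq0$.
\end{itemize}
Let $L$ be the local system spanned by the branches of $\exp\int\phi$. For a point $s\in S$ put $U_s=\pi^{-1}(s)$ and
\[
\mathcal H_s=H_j\bigl(U_s,\{\re g\leq-R\};L\bigr)\qquad(R\gg0).
\]
Its elements are twisted cycles which may run to infinity where $e^g$ decays. An \emph{Euler integral over $K$} is a germ
\begin{equation}
y(x)=e^{\int a\,dx}\int_{\sigma(x)}e^{g+\int\phi}\,\omega, \label{eq:Euler}
\end{equation}
where $\sigma(x)\in\mathcal H_{s(x)}$ is locally constant and $\omega$ is a $K$-linear combination of algebraic $j$-forms which are closed in the twisted sense on the fibres. We say that Eq.(\ref{eq:S}) is \emph{solvable by integrals at $E$} if it has a non-zero solution of this form. The choice $\phi=\sum c_i\,d\log f_i$ gives the integrals of the introduction. The function (\ref{eq:Xi}) is the case in which $U$ is a point.

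We use the comparison theorem for twisted de Rham cohomology (\cite{Del} for $g=0$, and \cite{Hie,HR} in general). Let $\mathcal G$ be the $j$-th cohomology of the relative algebraic forms over $\C(S)$, with differential $d+dg+\phi$. It is a finite-dimensional space with an integrable connection. Over a dense Zariski open subset of $S$, integration is a perfect pairing of $\mathcal G$ with the local system $\mathcal H$, compatible with differentiation.

Let $G=K\otimes_{\C(S)}\mathcal G$, with the induced derivation twisted by $a$. This is a differential module over $K$. Its solutions, that is, its homomorphisms to meromorphic germs at a general point, are the maps $\omega\mapsto y$ given by Eq.(\ref{eq:Euler}). Let $M_E$ be the differential module of Eq.(\ref{eq:S}) over $K$.

\begin{prop} \label{prop:alg}
Eq.(\ref{eq:S}) is solvable by integrals at $E$ if and only if $M_E$ has a composition factor in common with some module $G$.
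\end{prop}
\begin{proof}
If $y\neq0$ is a solution of the form (\ref{eq:Euler}), then $Ky+Ky'$ is a non-zero quotient of $M_E$ and a subquotient of $G$.

Conversely, if $M_E$ is reducible, there is a solution $e^{\int a\,dx}$ with $a\in K$. If $M_E$ is irreducible and isomorphic to $G_1/G_0$ with $G_0\subset G_1\subset G$, then each solution of $G_1/G_0$ extends to a solution of $G$. So it is given by a cycle.
\end{proof}

By the K\"unneth formula, the first half of this proof also applies to sums of products of Euler integrals. Admitting these would not change the notion of solvability.

\section{Integral representation and monodromy} \label{sec:mon}

From now on we write $E=-k^2$. For a loop $\gamma$ in $X$ avoiding the poles of $v$, let $\Delta_\gamma(E)$ be the trace of the monodromy of Eq.(\ref{eq:S}) along $\gamma$. It is an entire function.

We first show that a formula for one generic eigenvalue extends to an algebraic family.

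\begin{lemma} \label{lem:family}
Assume that Eq.(\ref{eq:S}) is solvable by integrals at some $E_0\notin C_0$. Then it is solvable at every $E\notin C_0$. Moreover, there are a smooth affine curve $B$, a non-constant regular function $E(b)$ on $B$, and an algebraic family of data $(U_b,\pi_b,g_b,\phi_b,a_b)$ with the following properties. The map $s$ does not depend on $b$, we have $a_b\in\C(S)$, and $M_{E(b)}$ and $G_b$ have a common composition factor for all but countably many $b$.
\end{lemma}
\begin{proof}
Elements of $K_0$ which are linearly dependent over $\C$ have zero Wronskian, so they are dependent over $C_0$. Hence $K$ is the fraction field of $K_0\otimes_{C_0}\C$. Every $\tau\in\operatorname{Aut}(\C/C_0)$ therefore extends to a differential automorphism of $K$ fixing $K_0$.

Enlarging $S$ and pulling back the data, we may assume that $s_i\in K_0$ and $a\in\C(S)$. The construction of $G$ is algebraic, so $\tau$ carries $G$ to the module of the conjugate data. It carries $M_{E_0}$ to $M_{\tau(E_0)}$. The first assertion now follows from Proposition \ref{prop:alg}.

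The data and $E_0$ are defined over a finitely generated $C_0$-subalgebra of $\C$. Its spectrum $B'$ carries a family of data and a non-constant function $E$. The complex points of $B'$ which lie on no proper $C_0$-subvariety give conjugates of the original data. Take an irreducible curve through such a point on which $E$ is non-constant. All but countably many of its points are of this kind. We let $B$ be a smooth affine open part of it.
\end{proof}

When the conclusion of Lemma \ref{lem:family} holds, we call $v$ \emph{solvable by integrals}. Since $C_0$ is countable, this is the same as solvability at uncountably many $E$.

Let $\mathcal C$ be the field of convergent Puiseux series at $k=\infty$. It is algebraically closed. Let $\mathcal A$ be the ring of finite sums $\sum e^{q(k)}B_q(k)$, where $B_q\in\mathcal C$ and each $q$ is a polynomial without constant term in some $k^{1/N}$.

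\begin{prop} \label{prop:int}
If $v$ is solvable by integrals, then $\Delta_\gamma(-k^2)$ is integral over $\mathcal A$ for every loop $\gamma$.
\end{prop}
\begin{proof}
Take the family of Lemma \ref{lem:family}. After shrinking $B$, the varieties $U_b$ form a locally trivial fibration, with a relative normal crossing compactification. Put $H=H_1(U_b,\Z)$.

Choose a point at infinity of $B$ where $E=\infty$. The Gauss--Manin connection on $H^1(U_b)$ has a regular singularity there, and some power $T$ of its local monodromy satisfies $(T-1)^2=0$ \cite[Theorem 14.1]{Kat1}. After a ramified change of the local parameter $b$, we thus have $k=b^{-N}$ and
\begin{equation}
\int_c\phi_b=\alpha_c(b)+\beta_c(b)\log b\qquad(c\in H), \label{eq:per}
\end{equation}
with $\alpha_c,\beta_c$ meromorphic at $b=0$.

Next we adjust the loop. By \cite[Corollary 5.1]{Ver}, there is a non-zero regular function $h(s,b)$ on $S\times B$ such that the fibres $U_{s,b}$ form a locally trivial fibration over $\{h\neq0\}$. Likewise the varieties $U_{s,b}\cap\{g=t\}$ form a locally trivial fibration outside the zero set of a non-zero polynomial in $t$ with coefficients regular on $S\times B$. We multiply $h$ by the leading coefficient of this polynomial and by a denominator of $a_b$.

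Write $h=b^n(h_0(s)+O(b))$ with $h_0\neq0$. Move $\gamma$ slightly so that it avoids the poles of $s$ and the zeros of $h_0(s(x))$. Then $h(s(x),b)\neq0$ for $x\in\gamma$ and all small $b\neq0$. The function $\alpha(b)=\oint_\gamma a_b\,dx$ is meromorphic at $b=0$.

Let $D$ be a small closed disc in this punctured neighbourhood. For large $R$, the two families
\[
U_{s(x),b}\qquad\text{and}\qquad U_{s(x),b}\cap\{g=-R\}
\]
are locally trivial over $\gamma\times D$. The second is a fibrewise deformation retract of $\{\re g\leq-R\}$. By the exact sequence of a pair, each eigenvalue of the monodromy of $\mathcal H$ along $\gamma$ occurs in the twisted homology of one of these two families.

The fibres have the homotopy type of finite complexes. Their cellular chains with local coefficients in $\Z[H]$ form finite free complexes. The monodromy acts on them by chain maps which do not depend on $b\in D$. Homology with coefficients in $L_b$ is obtained by specializing $c\mapsto\exp\int_c\phi_b$. An eigenvalue on homology is also an eigenvalue on chains. Hence there is a square matrix $\mathbf M$ over $\Z[H]$ whose specialization $\mathbf M(b)$ has all eigenvalues of the monodromy of $\mathcal H$ among its eigenvalues. Let $\mathbf M'$ be such a matrix for the reversed loop.

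Suppose that $M_{E(b)}$ and $G_b$ have a common factor. Let $\lambda$ be an eigenvalue of its monodromy along $\gamma$, where $\gamma$ is moved slightly if it meets a singularity of the factor. The monodromy of Eq.(\ref{eq:S}) has determinant one, so $\Delta_\gamma=\lambda+\lambda^{-1}$. Therefore $\Delta_\gamma(E(b))$ is an eigenvalue of
\[
e^{\alpha(b)}\,\mathbf M(b)\otimes1+e^{-\alpha(b)}\,1\otimes\mathbf M'(b).
\]
This holds for all but countably many $b\in D$, and hence identically. By Eq.(\ref{eq:per}) we obtain a relation
\begin{equation}
\Delta_\gamma^{\,d}+\sum_i n_i\,\Delta_\gamma^{\,d_i}\,e^{\alpha_i(b)+\beta_i(b)\log b}=0\qquad(d_i<d), \label{eq:rel}
\end{equation}
with $n_i\in\Z$ and with $\alpha_i,\beta_i$ meromorphic at $b=0$.

Finally we remove the logarithms. Continue Eq.(\ref{eq:rel}) $n$ times around $b=0$. The function $\Delta_\gamma$ is unchanged, and the $i$-th term is multiplied by $e^{2\pi\sqrt{-1}\,n\beta_i(b)}$. Group the terms according to the function $e^{2\pi\sqrt{-1}\beta_i}$. By the Vandermonde determinant, each group vanishes separately. In the group containing $\Delta_\gamma^{\,d}$, every $\beta_i$ is a constant integer, so that $e^{\alpha_i}b^{\beta_i}\in\mathcal A$. This is the required relation.
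\end{proof}

The proposition will be used through the following lemma.

\begin{lemma} \label{lem:lead}
Let $F(k)$ be holomorphic in a sector at infinity and integral over $\mathcal A$. Assume that $f=e^{-ck}F$ has at most polynomial growth there, for some $c\in\C$. Then there are $f^*\in\mathcal C$ and a ray in the sector on which $f-f^*=O(k^{-n})$ for every $n$.
\end{lemma}
\begin{proof}
Substitute $F=e^{ck}f$ into a monic relation and collect equal exponentials. We get $\sum_q e^{q(k)}P_q(f)=0$, a non-empty finite sum with distinct $q$ and non-zero polynomials $P_q$ over $\mathcal C$.

On a general ray, the real part of each difference $q-q'$ tends to $\pm\infty$ like a positive power of $|k|$. Let $q_0$ be dominant. Then $P_{q_0}(f)=O(e^{-|k|^\epsilon})$ for some $\epsilon>0$.

Factor $P_{q_0}$ over $\mathcal C$. Its leading coefficient and the differences of its distinct roots are bounded below by powers of $|k|$. So at each distant point of the ray, $f$ is within $O(e^{-|k|^{\epsilon/2}})$ of one root. By continuity it is always the same root.
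\end{proof}

\section{Relationship with finite-gap potentials} \label{sec:FG}

Let $v$ be holomorphic and $\ell$-periodic near a straight line, and let $\Delta(E)$ be the trace of the monodromy over one period of this line. After a linear change of $x$ we may assume that the line is the real axis and that $\ell>0$. Let $P=k+\sum_{n\geq1}u_n(x)k^{-n}$ be the formal solution of the Riccati equation (see the appendix), and set
\[
p(k)=\int_0^\ell P\,dx=\ell k+O(k^{-1}).
\]
This is an odd formal series. We write $P_N$ and $p_N$ for the truncations after the term $k^{-N}$.

\begin{prop} \label{prop:conv}
(i) For $|\arg k|\leq\pi/4$, the function $e^{-\ell k}\Delta(-k^2)$ has the asymptotic expansion $\exp(p(k)-\ell k)$.\\
(ii) If the series $p(k)$ converges, then $\Delta(-k^2)=2\cosh p(k)$ for large $|k|$.
\end{prop}
\begin{proof}
We use the standard method of optimal truncation. Let $v$ be bounded in $|\im x|<h\leq1$, and put
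\[
\mu_n=\sup\,(h-|\im x|)^n|u_n(x)|.
\]
Cauchy's estimate and Eq.(\ref{eq:rec}) give
\[
2\mu_{n+1}\leq e(n+1)\mu_n+\sum_{i+j=n}\mu_i\mu_j .
\]
Since $\sum_{i+j=n,\ i,j\geq1}i!\,j!\leq n!$, induction gives $\mu_n\leq C^nn!$ for some $C$. Enlarging $C$, we have $|u_n|\leq C^nn!$ and $|u_n'|\leq C^{n+1}(n+1)!$ on the real axis.

Take $N=\lfloor|k|/2C\rfloor$. Then $|u_nk^{-n}|\leq2^{-n}$ for $n\leq N$, and $P_N-k=O(k^{-1})$. Moreover
\[
P_N'+P_N^2-k^2-v=u_N'k^{-N}+\sum_{i,j\leq N,\ i+j\geq N}u_iu_jk^{-i-j}=O(N^22^{-N}).
\]
So the functions $\psi_\pm=\exp\int_0^xP_N(x,\pm k)\,dx$ solve Eq.(\ref{eq:S}) up to an exponentially small relative error. They are multiplied by $e^{\pm p_N(k)}$ over a period.

In the coordinates $(y,y'/k)$, the initial vectors of $\psi_\pm$ tend to $(1,\pm1)$, and the transfer matrix from $x_1$ to $x_2$ is $O(e^{|\re k||x_2-x_1|})$. Variation of constants gives
\begin{equation}
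\Delta(-k^2)=2\cosh p_N(k)+O\bigl(e^{\ell|\re k|-\epsilon|k|}\bigr) \label{eq:trunc}
\end{equation}
for some $\epsilon>0$. We have $p_N-p_n=O(k^{-n-1})$ for each fixed $n$, and (i) follows.

If $p$ converges, then $p-p_N=O(2^{-N})$. For large $R$, the function $\Delta(-k^2)-2\cosh p(k)$ is holomorphic and of exponential type in $\re k\geq R$. By Eq.(\ref{eq:trunc}) it decays exponentially on the line $\re k=R$. It vanishes by Carlson's theorem \cite[\S5.8]{Tit}.
\end{proof}

\begin{thm} \label{thm:band}
Assume that $v$ is solvable by integrals. Then $p(k)$ converges for every closed straight line in $X$ avoiding the poles of $v$. The function $\Delta(E)^2-4$ has only finitely many zeros of odd order, and there are polynomials $q,Q$ such that
\begin{equation}
\Delta(E)=2\cosh\int\frac{q(E)\,dE}{\sqrt{Q(E)}} \label{eq:hyp}
\end{equation}
for a suitable constant of integration.
\end{thm}
\begin{proof}
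By Proposition \ref{prop:int} and Proposition \ref{prop:conv} (i), Lemma \ref{lem:lead} applies to $\Delta$ with $c=\ell$. By the uniqueness of asymptotic expansions, $\exp(p-\ell k)$ belongs to $\mathcal C$. Hence $p$ converges.

Proposition \ref{prop:conv} (ii) now gives $\Delta^2-4=4\sinh^2p(k)$ for large $|k|$. So all zeros with large $|E|$ have even order. Write $\Delta^2-4=Qf^2$, with $Q$ a square-free polynomial and $f$ entire. Then $q=\Delta'/f$ is entire. Near infinity it equals $\pm\sqrt Q\,dp/dE$, which has polynomial growth. Therefore $q$ is a polynomial, and Eq.(\ref{eq:hyp}) holds.
\end{proof}

\begin{thm} \label{thm:real}
Let $v$ be a real-valued, real analytic, periodic function, and let $K$ be any field as in section \ref{sec:def}. The following conditions are equivalent.\\
(i) Eq.(\ref{eq:S}) is solvable by integrals at some $E\notin C_0$.\\
(ii) Eq.(\ref{eq:S}) is solvable by integrals at every $E$.\\
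(iii) The spectrum of $-d^2/dx^2+v$ on the real line has finitely many gaps.
\end{thm}
\begin{proof}
The endpoints of open gaps are simple zeros of $\Delta^2-4$ \cite{MW}. So (i) implies (iii) by Theorem \ref{thm:band}.

Assume (iii). Then Eq.(\ref{eq:Xi}) holds with $\Xi\in K[E]$ \cite{DMN}. After removing factors $E-E_0$ from $\Xi$, it gives a solution $e^{\int a\,dx}$ with $a\in K$ for every $E$. This is (ii), which clearly implies (i).
\end{proof}

\begin{exa}
Let $v=2q\cos2x$ with $q$ real and non-zero. All gaps are open, by a theorem of Ince (see \cite{MW}). Take $K=\C(e^{\sqrt{-1}x})$ and $C_0=\overline{\Q(q)}$. If $E$ is transcendental over $\Q(q)$, then no non-zero solution of Mathieu's equation is an Euler integral over $K$.

More generally, no non-constant real trigonometric polynomial is solvable by integrals. Indeed, a finite-gap potential satisfies a stationary KdV equation. The term of highest degree in that equation is a multiple of $v^nv'$, and its highest harmonic cannot cancel.
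\end{exa}

\begin{exa}
Reality is needed in Theorem \ref{thm:real}. The potential $v=e^{\sqrt{-1}x}$ is solved by Bessel functions, and it satisfies no stationary KdV equation. Here $\Delta=2\cosh2\pi k$ (see \cite{Gas}), in agreement with Theorem \ref{thm:band}.
\end{exa}

\section{The case of elliptic potentials} \label{sec:ell}

In this section $X$ is a torus, $K$ is its field of meromorphic functions, and $v\in K$ is non-constant with at most double poles. At a pole $\xi$ we write
\[
v=\sum_{n\geq-2}v_nz^n,\qquad z=x-\xi,\qquad v_{-2}=l(l+1),\quad\re l\geq-\tfrac12 .
\]
We call $\xi$ \emph{apparent} if all solutions are meromorphic at $\xi$ for every $E$. By \cite[Proposition 3.3]{DG}, this happens if and only if
\begin{equation}
l\in\Z_{\geq0},\qquad v_{-1}=v_1=\dots=v_{2l-1}=0. \label{eq:DG}
\end{equation}
By \cite{GW}, all poles are apparent if and only if $v$ is finite-gap, in the sense that $-d^2/dx^2+v$ commutes with an operator of odd order.

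Let $2\omega_1,2\omega_3$ generate the lattice of all periods of $v$. Put $\omega_0=0$ and $\omega_2=-\omega_1-\omega_3$, and let $\wp$ be the Weierstrass function of this lattice.

\begin{thm} \label{thm:ell}
The potential $v$ is solvable by integrals if and only if one of the following holds.\\
(I) $v$ is finite-gap.\\
(II) After a translation of $x$, $v$ has the form (\ref{eq:half}). Here $l_0,\dots,l_3\in\Z+\frac12$, the sum $l_0+l_1+l_2+l_3$ is odd, $M\geq0$, and the points $\pm\delta_j$ are distinct apparent poles which are not half-periods.\\
In case (I) the equation is solvable at every $E$, and in case (II) at all but finitely many $E$.
\end{thm}

For $M=1$ and $m_1=1$, the apparency condition in (II) reads $\sum_i(2l_i+1)^2\wp'(\delta_1+\omega_i)=0$. The parity in (II) is opposite to that in the question of \cite{Tak1}, because the equation considered there has one further apparent singularity with exponents $0$ and $2$.

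\subsection{Symmetry about a non-apparent pole}

For a pole $\xi$, put $\nu_\xi(k)=\Res_{x=\xi}P\,dx$. This is an odd formal series in $k^{-1}$.

\begin{lemma} \label{lem:res}
(i) If $\xi$ is apparent, then $\nu_\xi=0$.\\
(ii) If $\xi$ is not apparent and $\nu_\xi=0$, then $v(\xi+z)$ is an even function of $z$.
\end{lemma}
\begin{proof}
(i) Take two nearly straight paths near $\xi$ which have the same endpoints and pass on opposite sides of $\xi$. Take the solution with $y'/y=P_N$ at the initial point. By Lemma \ref{lem:Ric}, for $k$ in a suitable sector, $\log y$ increases along each path by $\int P_N\,dx+O(k^{-N})$. Since $y$ is single-valued and $N$ is arbitrary, we get $e^{2\pi\sqrt{-1}\nu_\xi}=1$. Thus $\nu_\xi=0$.

(ii) Suppose that $v_{2j-1}$ is the first non-zero coefficient of odd index. Give $v_n$ the weight $n+2$. Then $\Res u_{2j+1}\,dx$ is a polynomial in the $v_n$ of weight $2j+1$. Each of its monomials contains a coefficient of odd index. So its only non-zero terms are multiples of $v_{2j-1}v_{-2}^i$. It can therefore be computed as the first variation at the potential $l(l+1)z^{-2}$ in the direction $v_{2j-1}z^{2j-1}$.

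For that potential, the series $\mathcal R$ of the appendix is $\sum_ir_ik^{-2i-1}z^{-2i}$. Eq.(\ref{eq:R}) gives
\[
r_0=\frac12,\qquad r_{i+1}=-\frac{2i+1}{2i+2}(l-i)(l+i+1)\,r_i .
\]
By Eq.(\ref{eq:var}), $\Res u_{2j+1}\,dx=r_jv_{2j-1}$. If $\nu_\xi=0$, then $r_j=0$, so $l\in\{0,\dots,j-1\}$. Then Eq.(\ref{eq:DG}) holds and $\xi$ is apparent, a contradiction.
\end{proof}

The next lemma shows that $\nu_\xi$ appears as the coefficient of a logarithm.

\begin{lemma} \label{lem:Frob}
Let $\rho\in\{l+1,-l\}$ be such that $2\rho-1$ is not a negative integer, and let $y=z^\rho(1+O(z))$ be the Frobenius solution at $\xi$. Fix a small $z\neq0$. As $k\to\infty$ with $|\arg kz|\leq\pi/4$, we have $y'/y\sim P$ and
\[
\log y\sim kz+(\nu_\xi(k)-\rho)\log k+\sum_{n\geq0}d_nk^{-n}
\]
for some constants $d_n$.
\end{lemma}
\begin{proof}
Put $r=|z|$. We now let $z$ vary in the disc $|z|\leq r$. Set $\zeta=kz$ and $Y(\zeta,k)=k^\rho y$. Then $Y$ is holomorphic in $k^{-1}$. At $k^{-1}=0$ it is a non-zero multiple of $\zeta^{1/2}I_{\rho-1/2}(\zeta)$, which behaves like a non-zero multiple of $e^\zeta$ for $|\arg\zeta|\leq\pi/3$.

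The function $w=\partial_\zeta Y/Y-1$ satisfies
\[
\partial_\zeta w=-2w-w^2+k^{-2}v,\qquad|k^{-2}v|\leq C|\zeta|^{-2}.
\]
Fix a large $R$. For large $k$ we have $|w|\leq1/4$ on the arc $|\zeta|=R$, $|\arg\zeta|\leq\pi/3$. Along each outgoing ray,
\[
\frac{d|w|}{d|\zeta|}\leq-\frac34|w|+C|\zeta|^{-2}
\]
as long as $|w|\leq1/4$. So this bound persists up to $|z|=r$, and $w=O(\zeta^{-2})$. Thus $\log Y=\zeta+O(1)$. By Lemma \ref{lem:Ric}, applied on the segment from $z/2$ to $z$, we also have $y'/y=P_N+O(k^{-N})$ uniformly for $|z|=r$ and $|\arg kz|\leq\pi/3$.

Let $\nu_N$ be the residue of $P_N$. For $|z|=r$ and $|\arg z+\arg k|\leq\pi/3$, put
\[
F(z,k)=\log Y(kz,k)-kz-\nu_N(k)\log k-\int_r^z(P_N-k)\,dz,
\]
where the integral is taken along the circle. If $\arg z$ increases by $2\pi$ and $\arg k$ decreases by $2\pi$, the changes in the last two terms cancel. So $F$ is single-valued and bounded, and $\partial_zF=O(k^{-N})$.

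Choose finitely many points $z_i$ on the circle, including the given one, whose sectors in $k$ cover a neighbourhood of infinity. The functions $F(z_i,k)$ are bounded and holomorphic, and on overlaps they differ by $O(k^{-N})$. By Lemma \ref{lem:CH}, each has an expansion in powers of $k^{-1}$ with error $O(k^{1-N})$. Since $N$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop} \label{prop:even}
If $v$ is solvable by integrals, then $\nu_\xi=0$ for every pole $\xi$. Consequently $v$ is symmetric about every non-apparent pole.
\end{prop}
\begin{proof}
Let $\xi$ be a non-apparent pole, let $A$ be the local monodromy there, and write $W$ for the Wronskian. We claim that
\begin{equation}
(A-\varepsilon)y=c(E)\,W(y_2,y)\,y_1 \label{eq:rank1}
\end{equation}
for every solution $y$. Here $\varepsilon=e^{-2\pi\sqrt{-1}l}$, $c$ is a non-zero polynomial, and $y_1,y_2$ are Frobenius solutions as in Lemma \ref{lem:Frob}.

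If $2l+1\notin\Z$, take the solutions with exponents $l+1$ and $-l$. Then $c$ is constant. If $2l+1\in\Z$, take $y_1=y_2$ with exponent $l+1$. Then $c(E)$ is a constant multiple of the coefficient of the logarithm in the second solution. For $l\in\Z$ it is non-zero because $\xi$ is not apparent. For $l\in\Z+\frac12$ its coefficient of $E^{l+1/2}$ is the same as for the potential $l(l+1)z^{-2}$. This is non-zero because Bessel's equation of integer order has a logarithmic solution. The claim follows.

Let $\tilde\xi\neq\xi$ be another non-apparent pole in $\C$. Join $\xi$ to $\tilde\xi$ by a smooth path which is straight near its ends, avoids the other poles, and has direction within $\pi/8$ of $\tilde\xi-\xi$. Transport $A$ and $\tilde A$ along this path to a common base point. The traces of $A$ and $\tilde A$ are constant. So Proposition \ref{prop:int} shows that
\[
F=\tr(A-\varepsilon)(\tilde A-\tilde\varepsilon)=c(E)\,\tilde c(E)\,W(y_2,\tilde y_1)\,W(\tilde y_2,y_1)
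\]
is integral over $\mathcal A$.

Let $|\arg k(\tilde\xi-\xi)|\leq\pi/8$. Apply Lemma \ref{lem:Frob} to $y_i$, and continue $y_i$ by Lemma \ref{lem:Ric} to a point of the path near $\tilde\xi$. At that point apply Lemma \ref{lem:Frob} to $\tilde y_j$, with $-k$ in place of $k$. We have
\[
W(y_i,\tilde y_j)\sim y_i\,\tilde y_j\,\bigl(P(x,-k)-P(x,k)\bigr),
\]
and $\nu_{\tilde\xi}$ is odd. Therefore
\[
\log F\sim2(\tilde\xi-\xi)k+\bigl(\mu+2\nu_\xi(k)-2\nu_{\tilde\xi}(k)\bigr)\log k+\sum_{n\geq0}d_nk^{-n}
\]
with constants $\mu,d_n$.

By Lemma \ref{lem:lead}, the function $e^{-2(\tilde\xi-\xi)k}F$ agrees on a ray, to all orders, with an element of $\mathcal C$. This element is non-zero, since the function is bounded below by a power of $|k|$. The logarithm of such an element has no term $k^{-n}\log k$ with $n>0$. Hence $\nu_\xi=\nu_{\tilde\xi}$.

The coefficients of $P$ are elliptic functions, so the sum of the $\nu_\xi$ over the poles in $X$ is zero. Apparent poles contribute nothing, by Lemma \ref{lem:res} (i), and all other poles contribute the same series. So every $\nu_\xi$ vanishes. Lemma \ref{lem:res} (ii) gives the symmetry.
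\end{proof}

\subsection{Necessity of (I) or (II)}

Assume that $v$ is solvable by integrals and has a non-apparent pole, which we translate to $0$. By Proposition \ref{prop:even}, $v$ is even. If $\xi$ is any non-apparent pole, the symmetries about $0$ and $\xi$ show that $2\xi$ is a period. Hence every non-apparent pole is a half-period. Apparent poles have no residue, by Eq.(\ref{eq:DG}). So $v$ has the form (\ref{eq:half}), with $l_i\in\C$ and with apparent poles $\pm\delta_j$.

As functions of $\wp(x)$, the solutions form a local system on the sphere minus the four points $\wp(\omega_i)$. Its local monodromies $h_i$ have eigenvalues $-e^{\pi\sqrt{-1}l_i}$ and $e^{-\pi\sqrt{-1}l_i}$. For a standard system of loops, $h_0h_1h_2h_3=1$. Put $g_i=\sqrt{-1}\,h_i$. Then
\[
g_i\in SL_2(\C),\qquad g_0g_1g_2g_3=1,\qquad a_i:=\tr g_i=2\sin\pi l_i .
\]
The traces $t_1=\tr g_0g_1$, $t_2=\tr g_0g_2$ and $t_3=\tr g_1g_2$ satisfy Fricke's relation (see \cite{CL})
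\begin{align}
t_1^2+t_2^2+t_3^2+t_1t_2t_3={}&(a_0a_1+a_2a_3)t_1+(a_0a_2+a_1a_3)t_2 \label{eq:Fricke}\\
&+(a_0a_3+a_1a_2)t_3+4-\sum_ia_i^2-a_0a_1a_2a_3 .\nonumber
\end{align}

The three loops defining $t_1,t_2,t_3$ are simple closed curves which meet pairwise twice. They are isotopic to images of straight lines in the $x$-plane. With suitable signs, the periods $\ell_1,\ell_2,\ell_3$ of these lines satisfy $\ell_1+\ell_2+\ell_3=0$, and any two of them generate the period lattice.

Let $p^{(i)}(k)=\ell_ik+\cdots$ be the series of section \ref{sec:FG} for the $i$-th line. A multiple of $\ell_i$ is a period of $X$, so $p^{(i)}$ converges by Theorem \ref{thm:band}. Proposition \ref{prop:conv} gives $t_i=-2\cosh p^{(i)}$. All residues of $P$ vanish, so $p^{(1)}+p^{(2)}+p^{(3)}=0$. The left side of Eq.(\ref{eq:Fricke}) is therefore equal to $4$.

The functions $1,t_1,t_2,t_3$ are linearly independent, because the exponents $0,\pm\ell_1,\pm\ell_2,\pm\ell_3$ are distinct. We conclude that
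\[
a_0a_1+a_2a_3=a_0a_2+a_1a_3=a_0a_3+a_1a_2=0,\qquad\sum_ia_i^2+a_0a_1a_2a_3=0 .
\]
These are the conditions for Eq.(\ref{eq:Fricke}) to be the Cayley cubic \cite{CL}.

If some $a_i$ is zero, the first three equations show that at most one $a_i$ is non-zero. The last equation then shows that all are zero. So all $l_i$ are integers. Since $v$ is symmetric about each half-period, Eq.(\ref{eq:DG}) makes all poles apparent, contrary to our assumption.

Hence no $a_i$ is zero. The first three equations show that all $a_i^2$ have a common value $\kappa$ and that $a_0a_1a_2a_3=-\kappa^2$. The last equation gives $\kappa=4$. Thus $l_i\in\Z+\frac12$ and $\prod_i\sin\pi l_i=-1$. This means that $l_0+l_1+l_2+l_3$ is odd, and we are in case (II).

\subsection{Sufficiency}

In case (I) the solution is given by Eq.(\ref{eq:Xi}). In case (II) we follow the argument of \cite{Tak2,LL}.

Put $e_i=\wp(\omega_i)$ and multiply the solutions by $\prod_{i=1}^3(\wp(x)-e_i)^{l_i/2}$. This gives a local system $V$ on the sphere. Its monodromy is unipotent at $e_1,e_2,e_3$. Since $\sum l_i$ is odd, its monodromy at infinity is minus a unipotent matrix. The product of the four eigenvalues is $-1$, so $V$ is irreducible. By Eq.(\ref{eq:rank1}), none of the four matrices is scalar, except for finitely many $E$.

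Apply Katz's middle convolution with parameter $-1$ \cite{Kat2,DR}. The result $V'$ is irreducible of rank $3-1=2$, and each of its four local monodromies has eigenvalues $1$ and $-1$. So $V'$ is a representation of the orbifold group $\Z^2\rtimes\Z/2\Z$. It is therefore the direct image of a rank one local system on the elliptic curve. Such a local system is spanned by $\exp\int\phi_0$ for a differential $\phi_0$ with at most simple poles.

Middle convolution with parameter $-1$ is an involution. Hence $V$ is a subquotient of the local system of cycles for the integrals
\[
\int_{\sigma(x)}\exp\Bigl(\int^u\phi_0\Bigr)\,\bigl(\wp(x)-\wp(u)\bigr)^{-1/2}\,\omega ,
\]
where $\omega$ is an algebraic $1$-form in $u$. All connections involved are regular singular. So the same subquotient relation holds for the differential modules \cite{Del}, and Proposition \ref{prop:alg} applies. This completes the proof of Theorem \ref{thm:ell}. \qed

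\section{Concluding remarks} \label{sec:rmk}

For real analytic periodic potentials, definite integrals solve no more equations than quadratures do. For elliptic potentials with at most double poles they add exactly the class (\ref{eq:half}).

These statements concern Euler integrals in the sense of section \ref{sec:def}. We have not treated infinite series of integrals, or Mellin--Barnes integrals, in which an integration variable occurs in an exponent. Nor do we say anything about the countably many eigenvalues in $C_0$, where special solutions such as Heun polynomials do occur.

We close with two problems. The first is to classify solvable elliptic potentials with poles of order three or more. Theorem \ref{thm:band} applies to them, but Lemma \ref{lem:Frob} does not. We expect that there are none. The second is to decide whether a polynomial potential of degree at least three can be solvable by integrals. There the monodromy is trivial, and one would need an analogue of Proposition \ref{prop:int} for Stokes multipliers.

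\appendix
\section{WKB series}

The Riccati equation $P'+P^2=k^2+v$ has the formal solution $P=k+\sum_{n\geq1}u_nk^{-n}$, where
\begin{equation}
2u_1=v,\qquad2u_{n+1}=-u_n'-\sum_{i+j=n}u_iu_j . \label{eq:rec}
\end{equation}
Let $P_{\rm odd}$ be its odd part in $k$. The even part is $-\frac12\bigl(\log(P_{\rm odd}/k)\bigr)'$. Its coefficients are derivatives of differential polynomials, so it has no periods and no residues.

The series $\mathcal R=1/(2P_{\rm odd})$ satisfies $2P\mathcal R=1+\mathcal R'$ and
\begin{equation}
\mathcal R'''-4(v+k^2)\mathcal R'-2v'\mathcal R=0. \label{eq:R}
\end{equation}
A first variation satisfies $\delta P'+2P\,\delta P=\delta v$. Hence $\mathcal R\,\delta v=\delta P+(\mathcal R\,\delta P)'$, and
\begin{equation}
\Res\,\delta P\,dx=\Res\,\mathcal R\,\delta v\,dx. \label{eq:var}
\end{equation}

\begin{lemma} \label{lem:Ric}
Fix $N$ and a compact smooth path avoiding the poles of $v$. Let $k\to\infty$ with $|\arg(k\,dx)|\leq\pi/3$ along the path. Suppose that a solution of Eq.(\ref{eq:S}) satisfies $|y'/(ky)-1|\leq1/4$ at the initial point. Then $y'/y=P_N+O(k^{-N})$ at every fixed later point. If this estimate holds at the initial point, it holds uniformly along the path.
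\end{lemma}
\begin{proof}
The difference $w=y'/y-P_N$ satisfies $w'=-(2P_N+w)w+O(k^{-N})$. As long as $|w|\leq|k|/3$, the derivative of $|w|$ with respect to arc length is at most $-\frac12|k||w|+O(k^{-N})$. So this bound persists, and Gronwall's inequality gives both statements.
\end{proof}

\begin{lemma}[Cauchy--Heine] \label{lem:CH}
Let $F_i$ be bounded holomorphic functions on finitely many open sectors covering a neighbourhood of infinity. Assume that $F_i-F_j=O(k^{-N})$ on the overlaps, where $N\geq2$. Then on closed subsectors each $F_i$ is a polynomial in $k^{-1}$ up to $O(k^{1-N})$.
\end{lemma}
\begin{proof}
Choose a ray in each overlap of consecutive sectors, and form the Cauchy integral of the difference along it. After subtracting the sum of these integrals, the $F_i$ glue to a bounded holomorphic function near infinity. The integrals have the stated expansion, as one sees by expanding the Cauchy kernel in powers of $k^{-1}$ and turning the rays slightly when necessary.
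\end{proof}

\end{document}
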